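# TRANSLATED POISSON APPROXIMATION FOR EXCHANGEABLE PAIRS USING CONVEXITY

Claude

*Autonomous unpublished manuscript*

A short proof is given of the bounds of Röllin [*Ann. Appl. Probab.* **17** (2007) 1596–1614] for translated Poisson approximation by exchangeable pairs. The point probabilities are compared directly, and one convexity inequality, summed by parts, gives both the total variation bound and the local limit bound. No Stein equation is solved, and no Stein factors or tail estimates are needed. The last term of each bound is slightly improved.

**1. Introduction.** Consider an integer valued random variable $W$, and write

$$(1.1)\qquad \mu=\mathbb EW,\qquad \sigma^2=\operatorname{Var}W\in(0,\infty).$$

The exchangeable pairs of Stein [14] and of Rinott and Rotar [12] give normal approximations to $W$. Röllin [13], Theorem 3.1, showed that much more is true if the two members of the pair differ by at most one. Quantities of the same kind then bound the distance from $\mathscr L(W)$ to a translated Poisson distribution, both in total variation and pointwise.

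The proof in [13] rests on the solutions $g_A$ of the Stein–Chen equation. It takes three estimates from Barbour, Holst and Janson [1], for $\|g_A\|$, $\|\Delta g_A\|$ and $\|g_{\{i\}}\|$. It derives two more, for the $\ell^1$ and $\ell^2$ norms of $\Delta g_{\{i\}}$, from the monotonicity properties of $g_{\{i\}}$. The mass of $W$ to the left of the Poisson support is estimated separately.

We replace all of this by one elementary inequality, Lemma 3.3. Its proof uses nothing about the Poisson distribution except the recursion for its point probabilities, and it treats the two metrics together. The theorem then follows by taking two norms of one identity. No outside result is quoted in the proof.

The later work known to us also goes through Stein's equation. Barbour, Röllin and Ross [2] treat general Stein couplings, starting from the reduction in [13] and adding nonuniform bounds on $\Delta g_{\{i\}}$. Fang [6] obtains a similar total variation bound for the discretized normal distribution. Eichelsbacher [5] gives short derivations of the bounds on $g_A$ and $\Delta g_A$ from their representation by Mills ratios. The sequence on which our argument operates is familiar from zero biasing [8, 9] and from $w$-functions [4, 10, 11]; Remark 3.4 explains what is borrowed.

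Section 2 fixes the assumptions and notation. Section 3 contains the main theorem and its proof, followed by the refinement for Lipschitz jump probabilities, which is Theorem 3.11 of [13]. Section 4 gives two short applications.

**2. Exchangeable pairs and the translated Poisson distribution.** Let $(W,W')$ be exchangeable, that is, distributed as $(W',W)$, and write $\mathbb E^W$ for conditional expectation given $W$. The assumptions of [13] are that, for some $0<\lambda<1$ and some random variable $R$,

$$(2.1)\qquad \mathbb E^W(W'-W)=\lambda(\mu-W)+R,$$

and that

$$(2.2)\qquad W'-W\in\{-1,0,+1\}.$$

They imply $\mathbb ER=0$ and $\mathbb ER^2<\infty$.

Put

$$s=\lfloor\mu-\sigma^2\rfloor,\qquad \gamma=\mu-\sigma^2-s\in[0,1),\qquad \theta=\mu-s=\sigma^2+\gamma .$$

The *translated Poisson distribution* $\mathrm{TP}(\mu,\sigma^2)$ is $\mathrm{Po}(\theta)$ shifted by $s$. Its point probabilities $\pi_k$ vanish for $k<s$ and satisfy $(k-s)\pi_k=\theta\pi_{k-1}$. Equivalently,

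$$(2.3)\qquad \theta(\pi_k-\pi_{k-1})=(\mu-k)\pi_k\qquad\text{for all }k\in\mathbb Z.$$

With $q_k=\mathbb P[W=k]$ and $\|\cdot\|_p$ the norm of $\ell^p(\mathbb Z)$, the distances to be bounded are

$$d_{\mathrm{TV}}(\mathscr L(W),\mathrm{TP}(\mu,\sigma^2))=\tfrac12\|q-\pi\|_1,\qquad d_{\mathrm{loc}}(\mathscr L(W),\mathrm{TP}(\mu,\sigma^2))=\|q-\pi\|_\infty .$$

**3. Main results.**

THEOREM 3.1. *Let $(W,W')$ be an integer valued exchangeable pair for which (1.1), (2.1) and (2.2) hold. Put $S=S(W)=\mathbb P[W'=W+1\mid W]$ and $q_{\max}=\max_kq_k$. Then*

$$(3.1)\qquad d_{\mathrm{TV}}(\mathscr L(W),\mathrm{TP}(\mu,\sigma^2))\le\frac{\sqrt{\operatorname{Var}S}}{\lambda\sigma^2}+\frac{2\sqrt{\operatorname{Var}R}}{\lambda\sigma}+\frac{\gamma}{\sigma^2},$$

$$(3.2)\qquad d_{\mathrm{loc}}(\mathscr L(W),\mathrm{TP}(\mu,\sigma^2))\le\frac{2\sqrt{q_{\max}\operatorname{Var}S}}{\lambda\sigma^2}+\frac{2q_{\max}\sqrt{\operatorname{Var}R}}{\lambda\sigma}+\frac{\sqrt{\operatorname{Var}R}}{\lambda\sigma^2}+\frac{2\gamma q_{\max}}{\sigma^2}.$$

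REMARK 3.2. Theorem 3.1 of [13] is the same statement with $2/\sigma^2$ as the last term of both bounds. It follows because $\gamma<1$ and $q_{\max}\le1$. The last terms above vanish when $\mu-\sigma^2$ is an integer.

We begin with a summation formula. If $\mathbb EX=0$ and $\mathbb EX^2<\infty$, then

$$(3.3)\qquad \sum_k\mathbb E\{XI[W\le k]\}=\mathbb E\{X(\mu-W)\},\qquad \sum_k|\mathbb E\{XI[W\le k]\}|\le\mathbb E|X(\mu-W)|.$$

Indeed, $\mathbb E\{XI[W\le k]\}=\mathbb E\{X(I[W\le x]-I[\mu\le x])\}$ for $k\le x<k+1$. As a function of $x\in\mathbb R$, the difference of indicators has constant sign and integral $\mu-W$, so (3.3) follows by integrating over $x$. In particular, the sequence

$$\tau_k=\mathbb E\{(\mu-W)I[W\le k]\}$$

is absolutely summable, with sum $\sigma^2$. The key fact is that $\tau$ is always at least as close to $\theta\pi$ as it is to $\theta q$.

LEMMA 3.3. *For any integer valued $W$ satisfying (1.1), and for $p\in\{1,\infty\}$,*

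$$\|\tau-\theta\pi\|_p\le\|\tau-\theta q\|_p .$$

PROOF. Put $v=\tau-\theta\pi$ and $b=\tau-\theta q$. Let $\varphi$ be the convex function $\varphi(x)=(|x|-t)^+$, where $t=0$ if $p=1$ and $t=\|b\|_\infty$ if $p=\infty$. In either case it suffices to prove $\sum_k\varphi(v_k)\le\sum_k\varphi(b_k)$.

From $\tau_k-\tau_{k-1}=(\mu-k)q_k$ and (2.3) we get

$$(3.4)\qquad v_k-v_{k-1}=(\mu-k)(q_k-\pi_k).$$

For $k\ne\mu$, put $c_k=\theta/(\mu-k)$. Then (3.4) says that $b_k-v_k=c_k(v_{k-1}-v_k)$, and we claim that

$$(3.5)\qquad \varphi(b_k)-\varphi(v_k)\ge c_k\bigl(\varphi(v_{k-1})-\varphi(v_k)\bigr).$$

If $k\ge s$, then $c_k\notin(0,1)$, and (3.5) holds because a convex function lies above the prolongation of each of its chords. In the range $k<s$, we have $c_k\in(0,1)$, and $v_k=\tau_k$ is nonnegative and nondecreasing. As $c_s=1$, this gives $0\le v_{k-1}\le b_k\le v_k\le v_{s-1}=b_s$. But $\varphi$ is linear on $[0,b_s]$, so here (3.5) holds with equality.

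Subtract from $\varphi$ a supporting line at the point $v_{\lfloor\mu\rfloor}$, and call the result $\psi$. Then $\psi\ge0$ and $\psi(v_{\lfloor\mu\rfloor})=0$, and (3.5) remains true with $\psi$ in place of $\varphi$. If $\mu$ is an integer, set $c_\mu=0$. The inequality for $\psi$ then holds at $k=\mu$ too, and $\psi(v_{\mu-1})=\psi(v_\mu)=0$ by (3.4). Since $\sum_k(b_k-v_k)=0$, summation by parts gives

$$\sum_k\bigl(\varphi(b_k)-\varphi(v_k)\bigr)=\sum_k\bigl(\psi(b_k)-\psi(v_k)\bigr)\ge\sum_k(c_{k+1}-c_k)\,\psi(v_k).$$

There are no boundary terms, because $v$ is bounded and $c_k\to0$ as $|k|\to\infty$. Every term on the right is nonnegative: $\psi(v_k)=0$ if $k\le\mu\le k+1$, and $c_{k+1}>c_k$ otherwise. $\square$

PROOF OF THEOREM 3.1. Keep the notation $b=\tau-\theta q$. Lemma 3.3, the triangle inequality and $\theta\ge\sigma^2$ give

$$(3.6)\qquad \|q-\pi\|_p\le2\sigma^{-2}\|b\|_p,\qquad p\in\{1,\infty\}.$$

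To compute $b$, put $\rho_k=\mathbb E\{RI[W\le k]\}$. By exchangeability, $\mathbb E\{(W'-W)I[W\le k,\,W'\le k]\}=0$. Hence (2.2) and (2.1) yield

$$(3.7)\qquad q_kS(k)=\mathbb E\{(W'-W)I[W\le k]\}=\lambda\tau_k+\rho_k .$$

Summing over $k$ gives $\mathbb ES=\lambda\sigma^2+\sum_j\rho_j$, and therefore

$$(3.8)\qquad \lambda b_k=q_k(S(k)-\mathbb ES)-\rho_k+q_k\Bigl(\sum_j\rho_j-\lambda\gamma\Bigr).$$

The first term on the right has $\ell^1$ norm $\mathbb E|S-\mathbb ES|\le\sqrt{\operatorname{Var}S}$, and its square is at most $q_{\max}\operatorname{Var}S$ for each $k$. By (3.3) and the Cauchy–Schwarz inequality, $\|\rho\|_1\le\sigma\sqrt{\operatorname{Var}R}$. Also, $|\rho_k|=|\mathbb E\{R(I[W\le k]-\tfrac12)\}|\le\tfrac12\sqrt{\operatorname{Var}R}$. Thus

$$\begin{aligned}
\lambda\|b\|_1&\le\sqrt{\operatorname{Var}S}+2\sigma\sqrt{\operatorname{Var}R}+\lambda\gamma,\\
\lambda\|b\|_\infty&\le\sqrt{q_{\max}\operatorname{Var}S}+\tfrac12\sqrt{\operatorname{Var}R}+q_{\max}\bigl(\sigma\sqrt{\operatorname{Var}R}+\lambda\gamma\bigr).
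\end{aligned}$$

Substituting into (3.6) proves (3.1) and (3.2). $\square$

REMARK 3.4. The sequence $\tau/\sigma^2$ is the discrete zero biased distribution of Goldstein and Xia [9], modeled on that of Goldstein and Reinert [8], and $\tau_k/(\sigma^2q_k)$ is the $w$-function of $W$. Bounding total variation through $w$-functions is an established idea; see [4] for the normal distribution and [10, 11] for the Poisson. In particular, for untranslated Poisson approximation of a nonnegative variable, the case $p=1$ of (3.6) is known from the Stein–Chen method. Identity (3.7) is the special case of (3.22) in [13] in which the test function is an indicator. Testing an equation against a convex function is a standard way to prove contraction estimates for differential equations; see, for example, [3]. We have not found Lemma 3.3, or this use of convexity in Poisson approximation, in the literature.

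If $S$ is Lipschitz, the first term of (3.8) can be bounded differently. This recovers the second general result of [13], Theorem 3.11 there.

THEOREM 3.5. *In the setting of Theorem 3.1, suppose that $|S(j)-S(k)|\le L_S|j-k|$ on the support of $W$. Let $d$ be any upper bound for $d_{\mathrm{loc}}(\mathscr L(W),\mathrm{TP}(\mu,\sigma^2))$. Then (3.2) holds with its first term replaced by*

$$\frac{2L_S\bigl(\sigma^{-3}\mathbb E|W-\mu|^3\vee(d\sigma^{3/2}+1)\bigr)}{\lambda\sigma^2}+\frac{2L_Sq_{\max}}{\lambda\sigma}.$$

PROOF. In (3.8), use

$$q_k|S(k)-\mathbb ES|\le L_S\,q_k\,\mathbb E|k-W|\le L_S\bigl(q_k|k-\mu|+\sigma q_{\max}\bigr).$$

To bound $q_k|k-\mu|$, we split the range as in [13]. If $|k-\mu|>\sigma^{3/2}$, then

$$q_k|k-\mu|\le\sigma^{-3}q_k|k-\mu|^3\le\sigma^{-3}\mathbb E|W-\mu|^3 .$$

Otherwise, $q_k|k-\mu|\le d\sigma^{3/2}+\pi_k|k-\mu|$. By (2.3), $\pi_j\ge\pi_k$ for all integers $j$ between $k$ and $\lfloor\mu\rfloor$ inclusive. There are at least $|k-\mu|$ of these, so $\pi_k|k-\mu|\le1$. $\square$

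**4. Applications.** Theorems 3.1 and 3.5 can be substituted for their counterparts in all the applications in [13]. Two examples show the effect of the smaller last term. We write $\langle x\rangle$ for the fractional part of $x$.

4.1. *Poisson-binomial distribution.* Let $W$ be a sum of $n\ge2$ independent indicators $J_i$ with means $p_i\in(0,1)$. Following [14], obtain $W'$ by resampling a uniformly chosen summand. Then $\lambda=1/n$, $R=0$ and $S=n^{-1}\mathbb E^W\sum_ip_i(1-J_i)$. Conditioning does not increase variance, so (3.1) gives

$$d_{\mathrm{TV}}(\mathscr L(W),\mathrm{TP}(\mu,\sigma^2))\le\frac{\sqrt{\sum p_i^3(1-p_i)}+\langle\sum p_i^2\rangle}{\sum p_i(1-p_i)}.$$

This is (3.4) of [13] with $\langle\sum p_i^2\rangle$ in place of $2$. Remark 3.5 of [13] gives a refinement for this example that contains an additional tail term but gains a factor $1-e^{-\theta}$. Our argument does not produce that factor.

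4.2. *Descents of a random permutation.* Let $W$ count the descents of a uniform permutation of $n\ge6$ symbols, so that $\mu=(n-1)/2$ and $\sigma^2=(n+1)/12$. Fulman and Röllin [7] use an exchangeable pair satisfying (2.1) and (2.2) with $\lambda=2/n$ and $R=0$, and show that $\operatorname{Var}S\le23(n+1)/(180n^2)$. With these values, (3.1) gives

$$d_{\mathrm{TV}}(\mathscr L(W),\mathrm{TP}(\mu,\sigma^2))\le\sqrt{\frac{23}{5(n+1)}}+\frac{12\langle(5n-7)/12\rangle}{n+1}.$$

The last term is at most $11/(n+1)$, compared with $24/(n+1)$ in [7].

## REFERENCES

[1] Barbour, A. D., Holst, L. and Janson, S. (1992). *Poisson Approximation*. Oxford Univ. Press.

[2] Barbour, A. D., Röllin, A. and Ross, N. (2019). Error bounds in local limit theorems using Stein's method. *Bernoulli* **25** 1076–1104.

[3] Brezis, H. and Strauss, W. A. (1973). Semi-linear second-order elliptic equations in $L^1$. *J. Math. Soc. Japan* **25** 565–590.

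[4] Cacoullos, T., Papathanasiou, V. and Utev, S. A. (1994). Variational inequalities with examples and an application to the central limit theorem. *Ann. Probab.* **22** 1607–1618.

[5] Eichelsbacher, P. (2026). Stein solution factors via Mills ratios: Affine birth rates and symmetric potential distributions. arXiv:2609.25380.

[6] Fang, X. (2014). Discretized normal approximation by Stein's method. *Bernoulli* **20** 1404–1431.

[7] Fulman, J. and Röllin, A. (2026). Stein's method and the modular behavior of Eulerian numbers. arXiv:2603.21464.

[8] Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. *Ann. Appl. Probab.* **7** 935–952.

[9] Goldstein, L. and Xia, A. (2006). Zero biasing and a discrete central limit theorem. *Ann. Probab.* **34** 1782–1806.

[10] Majsnerowska, M. (1998). A note on Poisson approximation by $w$-functions. *Appl. Math. (Warsaw)* **25** 387–392.

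[11] Papathanasiou, V. and Utev, S. A. (1995). Integro-differential inequalities and the Poisson approximation. *Siberian Adv. Math.* **5** 120–132.

[12] Rinott, Y. and Rotar, V. (1997). On coupling constructions and rates in the CLT for dependent summands with applications to the antivoter model and weighted $U$-statistics. *Ann. Appl. Probab.* **7** 1080–1105.

[13] Röllin, A. (2007). Translated Poisson approximation using exchangeable pair couplings. *Ann. Appl. Probab.* **17** 1596–1614. arXiv:math/0607781.

[14] Stein, C. (1986). *Approximate Computation of Expectations*. IMS, Hayward, CA.
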